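# Filtered GCV: oracle-optimal tuning of the Lasso for high-dimensional time series, without refitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lasso is widely used for high-dimensional time series, but existing tuning theory for these data guarantees only the correct order of error. We introduce filtered generalized cross-validation (FGCV), which passes the residuals of each Lasso fit through a short filter computed from that fit's hat matrix. We prove that the selected fit has excess prediction risk at most $1+o(1)$ times that of the best fit on the grid, plus a polylogarithmic term over $n$. Candidate fits may have up to a constant fraction of $n$ active variables, and the dimension may grow exponentially in a power of $n$. The result covers non-Gaussian linear processes, including vector autoregressions (VARs) and misspecified or multi-step forecasts. It requires no sparsity of the true coefficients, no eigenvalue bound on the predictor covariance, and no knowledge of the noise level or the autocovariances.

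**Keywords:** Lasso; vector autoregression; generalized cross-validation; oracle inequality

## 1 Introduction

Given observations $(y_t,x_t)$, $t=1,\dots,n$, of a time series with $x_t\in\mathbb R^p$, the Lasso estimator $\widehat\beta(\lambda)$ minimizes

$$\frac1{2n}\|y-Xb\|^2+\lambda\|b\|_1 .$$

For time series, $\lambda$ is usually chosen by rolling-origin cross-validation, which recomputes the whole path on several shorter samples. Plug-in rules avoid this cost (Sun and Zhang, 2012; Kock et al., 2025), but their theory controls the error only up to constants.

Sadhukhan, Wilms, Smeekes and Basu (2025) asked whether a penalty as accurate as the cross-validated one can be found quickly. Their algorithm, `autotune`, does well in experiments. It has no risk guarantee, and they report that it loses accuracy when the signal is strong. We study a more demanding form of their question:

> *With dependent data, can the Lasso fits themselves reveal which penalty is best, without any refitting?*

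We show that they can. Let $r$ be the residual vector of a fit, and let $H$ be the projection onto its active columns. Ordinary generalized cross-validation (GCV) inflates $r$ by the scalar $n/\operatorname{tr}(I-H)$. We replace this scalar by a banded Toeplitz matrix $\widehat W$ that approximately inverts $I-H$, and minimize $\|\widehat Wr\|^2/n$. Writing $E(\lambda)$ for the excess prediction risk and $\sigma^2$ for the noise variance, the minimizer $\widehat\lambda$ satisfies

$$E(\widehat\lambda)\le(1+\eta)\min_\lambda E(\lambda)+\frac{\sigma^2\,\mathrm{polylog}(np)}{\eta\, n}$$

with high probability, for small $\eta$. The minimum is over the grid fits whose model size is below a cap, which can be as large as $0.45n$ when $p=O(n)$. Once the oracle risk dominates the remainder, no other selector among these fits can do asymptotically better. This includes cross-validation.

Consistent risk estimation would not suffice for this conclusion. In sparse problems $E(\lambda)$ is often far below $n^{-1/2}$, so the estimation error must be small *relative to the excess risk*. We obtain this accuracy although the design contains lags of the response and the shocks need not be Gaussian.

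Section 2 reviews earlier work, Section 3 describes the method, and Section 4 states the guarantees. All proofs are in the appendices.

## 2 Background

**The target of tuning.** Let $(y_t,x_t)$ be stationary, with mean zero and nonsingular covariance. Let $\beta^*$ be the coefficient vector of the best linear predictor of $y_t$ from $x_t$. Put $\varepsilon_t=y_t-x_t^\top\beta^*$, $\sigma^2=\operatorname{Var}(\varepsilon_t)$ and $\Sigma=\operatorname{Var}(x_t)$. The excess and total risks on an independent realization are

$$E(\lambda)=\|\Sigma^{1/2}(\widehat\beta(\lambda)-\beta^*)\|^2,\qquad R(\lambda)=\sigma^2+E(\lambda).$$

The ratio $R/\sigma^2$ is the relative test error used by Sadhukhan et al. (2025).

**Independent observations.** Li (1987) proved asymptotic optimality of GCV for linear estimators. Chetverikov et al. (2021) obtained nearly optimal rates for the cross-validated Lasso. When $p$ is proportional to $n$ and the design has independent rows, consistent risk estimates are available from a single Lasso fit (Miolane and Montanari, 2021; Bellec, 2023; Auddy et al., 2024).

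**Dependent observations.** Shibata (1980) and Ing and Wei (2005) proved efficiency of AIC for choosing the order of a least squares autoregression. Kock et al. (2025) established convergence rates for a data-driven VAR Lasso.

The closest risk estimates concern ridge regression with $p$ proportional to $n$. Luo et al. (2024) treat right-rotationally invariant designs. Atanasov et al. (2024) show that GCV fails for correlated samples. They correct it for Gaussian designs with separable covariance, when the noise is independent of the design and has the same temporal correlation. A VAR violates this independence. They also find an obstruction to scalar corrections when the two correlations differ, which motivates the use of a filter.

**Technical ingredients.** Our identities extend those of Bellec (2023) and Bellec and Shen (2022) for independent Gaussian rows. We control their errors by a local exponential version of the second-order Stein formula of Bellec and Zhang (2021). Its proof uses the classical Gaussian change-of-variables method (Ramer, 1974; Üstünel and Zakai, 2000), together with Stein kernels (Nourdin and Peccati, 2012).

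## 3 Method: tuning with filtered GCV

Let $L_h$ be the $n\times n$ shift matrix, with entries $1\{t-t'=h\}$. Put $B_0=I$, $B_h=L_h+L_{-h}$ for $h\ge1$, and $q=\lceil\log^2n\rceil$. For a fit with active set $S$ and residual vector $r$, let $H$ project onto the columns of $X_S$, and let $V=I-H$. Define

$$\widehat W=\operatorname*{argmin}_{W\in\operatorname{span}(B_0,\dots,B_q)}\{\operatorname{tr}(WVW)-2\operatorname{tr}W\},\qquad \mathrm{FGCV}(\lambda)=\frac1n\|\widehat Wr\|^2 .$$

The filter solves the normal equations

$$\operatorname{tr}(B_hV\widehat W)=\operatorname{tr}B_h,\qquad h=0,\dots,q. \tag{1}$$

Taking $q=0$ instead gives ordinary GCV, namely $n^{-1}\|r\|^2/(1-|S|/n)^2$.

Fix a finite deterministic grid $\Lambda\subset[0,\infty]$ containing $\infty$, which gives the null fit, and fix a cap $m$. Call $\lambda\in\Lambda$ *admissible* if the Lasso has a solution with at most $m$ nonzero entries. We use that solution, and write $\Lambda_m$ for the set of admissible values.

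**Algorithm 1 (FGCV Lasso).** For each $\lambda\in\Lambda_m$:

1. Compute $r$ and an orthonormal basis $O$ of the columns of $X_S$.
2. Form $\mathcal G_{hl}=\operatorname{tr}(B_hB_l)-\langle B_hO,B_lO\rangle_F$ for $0\le h,l\le q$.
3. Solve $\mathcal Gc=(n,0,\dots,0)^\top$, and record $\|\sum_hc_hB_hr\|^2/n$.

Return the minimizer $\widehat\lambda$.

Beyond the fit itself, each value of $\lambda$ costs $O(n|S|^2+n|S|q^2+nq+q^3)$ operations.

**A statistical explanation.** Informally, Stein's formula shows that fitting shrinks the residuals by a Toeplitz filter that depends on the unknown autocovariances. A second application of the formula shows that the inverse filter nearly satisfies (1). These equations involve only the observed hat matrix, so the inverse filter can be recovered from the data. In the frequency domain, FGCV divides the residual at each frequency by one minus the local leverage. Ordinary GCV uses the same leverage at all frequencies.

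## 4 Theoretical guarantees

### 4.1 High-dimensional regression

Put $z_t=(\varepsilon_t/\sigma,\ \Sigma^{-1/2}x_t)$, which has identity covariance. We assume the following for some $M\ge1$.

- **(A1) Short memory.** $z_t=\sum_{h\ge0}\Psi_h\xi_{t-h}$ with $\|\Psi_h\|\le Me^{-h/M}$. The shocks $\xi_t\in\mathbb R^N$ are i.i.d., with independent coordinates of mean zero and variance one.
- **(A2) Shocks.** $\xi_{tj}=f_j(g_{tj})$, where the $g_{tj}$ are independent standard normal variables, $f_j\in C^2$, $0\le f_j'\le M$ and $|f_j''|\le M$. Each $\xi_{tj}$ has a density bounded by $M$.
- **(A3) No perfect predictability.** For every unit vector $v$, the best linear prediction of $v^\top z_t$ from its own past has mean squared error at least $1/M$.

Condition (A2) includes Gaussian and uniform shocks and many skewed laws. The conditions are unchanged by invertible linear transformations of the predictors. They allow $\varepsilon_t$ to be serially correlated and to drive future predictors.

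Choose any cap with $1\le m\le\min(p,0.45n)$ and $m\log(ep/m)\le Mn$. For $\delta\in(0,1)$, put

$$\ell=\log(npN|\Lambda|/\delta),\qquad \nu_n=\|\varepsilon\|^2/n-\sigma^2 .$$

Throughout, $c$ and $C$ are positive constants depending only on $M$.

**Theorem 4.1.** *Assume (A1)–(A3), $n\ge C$ and $\ell^7\le n$. With probability at least $1-\delta$, the filter is uniquely defined for every admissible $\lambda$, and the following hold.*

*(a) For every $\lambda\in\Lambda_m$,*

$$|\mathrm{FGCV}(\lambda)-R(\lambda)-\nu_n|\le C\left(\ell^{7/2}\sqrt{\frac{R(\lambda)E(\lambda)}n}+\frac{\ell^4R(\lambda)}n\right).$$

*(b) For every $\eta$ with $C\ell^{7/2}n^{-1/2}\le\eta\le1$,*

$$E(\widehat\lambda)\le(1+\eta)\min_{\lambda\in\Lambda_m}E(\lambda)+\frac{C\sigma^2\ell^7}{\eta n}. \tag{2}$$

The term $\nu_n$ does not depend on $\lambda$, so it does not affect the selection. If $\ell^7=o(n)$ and the oracle excess risk dominates $\sigma^2\ell^7/n$, the ratio of the selected to the oracle excess risk tends to one.

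### 4.2 Using FGCV for VAR Lasso

Let $Y_t=\sum_{l=1}^d\Pi_lY_{t-l}+\Theta\xi_t$ be a stable $N$-dimensional VAR, with $\Theta$ invertible and shocks as in (A1)–(A2). Write $F_Y(\omega)=\sum_h\operatorname{Cov}(Y_{t+h},Y_t)e^{-ih\omega}$. Suppose that

$$\Sigma_0\preceq F_Y(\omega)\preceq\gamma\Sigma_0\quad\text{for all }\omega,$$

for some positive definite $\Sigma_0$. When $\Sigma_0$ is a multiple of the identity, this is the spectral condition of Basu and Michailidis (2015).

**Corollary 4.2.** *For any series $i$ and horizon $k\ge1$, take $y_t=Y_{t,i}$ and $x_t=(Y_{t-k},\dots,Y_{t-k-d+1})$. Then Theorem 4.1 applies, with $M$ depending only on $\gamma,d,k$ and the bounds in (A2).*

Replacing $\delta$ by $\delta/N$ gives (2) for all $N$ equations simultaneously, each with its own penalty. The transition matrices need not be sparse.

### 4.3 Thin grids and ordinary GCV

Few fits are needed to match a fine grid.

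**Proposition 4.3.** *On the event of Theorem 4.1, let $0<\eta\le1$ and let $0<\lambda\le\lambda'\le(1+c\eta/\ell)\lambda<\infty$ be admissible. Then $E(\lambda')\le(1+\eta)E(\lambda)+C\sigma^2\ell/n$.*

On a range where the path stays admissible, it is therefore enough to evaluate $O(\ell/\eta)$ penalties per unit of $\log\lambda$. The last result gives a case in which the filter can be omitted and a case in which it cannot.

**Proposition 4.4.** *(a) In Theorem 4.1, suppose that $\varepsilon_t$ is serially uncorrelated and $m\le c\eta^2n/\ell$. Then ordinary GCV also satisfies (2).*

*(b) Let $y_t$ and the coordinates of $x_t$ be independent Gaussian AR(1) processes, with unit variance and a common fixed coefficient $a$, where $1/3<a^2<1$. Let $m=p\to\infty$, $p=o(n)$ and $0\in\Lambda$. The oracle excess risk is zero. With probability tending to one, ordinary GCV has excess risk at least $c_ap/n$, where $c_a>0$.*

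Part (a) covers one-step prediction in a correctly specified VAR. In the setting of part (b), with a grid of polynomial size, FGCV has excess risk $O_P(\log^7n/n)$.

## 5 Conclusion

For short-memory linear time series, one Lasso path contains enough information to select an asymptotically best penalty among its admissible fits. The same criterion works for sparse fits and for fits whose size is proportional to $n$.

The result excludes unit roots, heavy-tailed shocks and fits with more than $0.45n$ variables. It concerns risk on an independent realization. The logarithmic powers are not optimized, and we have not studied numerical performance. FGCV also needs a thin path of fits, whereas `autotune` uses a few partial fits. Whether so little computation can achieve (2) remains open.

## Appendix A. Proof of Theorem 4.1

For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ denote the operator, Frobenius and nuclear norms. "With high probability" means with failure probability at most $\delta/20$. We use fewer than twenty such events and work on their intersection. Note that $q\ell\le2\ell^3=o(\sqrt n)$, and that $e^{-n}$ is negligible relative to $\delta$.

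We use two results of Rudelson and Vershynin (2013, 2015). Both extend to our infinite sequence of shocks by truncation.

- **Hanson–Wright.** If $\|G\|\le C$ and $\operatorname{rank}G\le n$, then $\xi^\top G\xi$ is within $C(\sqrt{nx}+x)$ of its mean with probability at least $1-2e^{-x}$.
- **Small balls.** If the coordinates of $\xi$ are independent with densities at most $M$, every $n$-dimensional orthogonal projection of $\xi$ has density at most $C^n$.

### A.1 Geometry of the fit

Let $Z$ have rows $z_t^\top$, and put $\theta(b)=(\sigma,-\Sigma^{1/2}(b-\beta^*))$. Then $y-Xb=Z\theta(b)$, and $\|\theta(b)\|^2$ is the risk of $b$. Let $e_0$ be the first coordinate vector, and define

$$U_S=\{(0,\Sigma^{1/2}b):\operatorname{supp}b\subset S\},\qquad \bar U_S=U_S+\operatorname{span}\{\theta(0),e_0\}.$$

Write $s=|S|$ and let $P_S$ project onto $U_S$. If the columns of $J$ are an orthonormal basis of $U_S$, set

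$$A=J(J^\top Z^\top ZJ)^{-1}J^\top,\qquad\text{so that}\qquad H=ZAZ^\top .$$

The autocovariances $\Gamma(h)=\mathbb Ez_{t+h}z_t^\top$ satisfy $\|\Gamma(h)\|\le Ce^{-|h|/C}$. For symmetric $Q$, put

$$T(Q)=\sum_h\operatorname{tr}(Q\Gamma(h))L_h .$$

For deterministic $Q$, this equals $\mathbb E[ZQZ^\top]$. Write $K_v=T(vv^\top)$. For unit $v$ we have $\|K_v\|\le C$. We also have $\det K_v\ge M^{-n}$, because the determinant is a product of linear prediction error variances.

**Lemma A.1.** *Let $\Omega$ be the set of matrices $Z$ satisfying $cn\|v\|^2\le\|Zv\|^2\le Cn\|v\|^2$ for all $v\in\bar U_S$ and $|S|\le2m$. Then $\mathbb P(Z\notin\Omega)\le2e^{-n}$. With high probability, $\bar u=Ze_0$ also satisfies*

$$|\bar u^\top L_h\bar u-\mathbb E\,\bar u^\top L_h\bar u|\le C\sqrt{n\ell},\qquad |\bar u^\top Zv|\le C\|v\|\sqrt{n(|S|+1)\ell}, \tag{3}$$

*for all $h$, all $|S|\le2m$ and all $v\in\bar U_S\cap e_0^\perp$.*

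*Proof.* There are at most $e^{2Mn}$ subspaces, each of dimension at most $0.95n$. Hanson–Wright and a net give the upper bound in $\Omega$.

The small-ball bound and $\det K_v\ge M^{-n}$ give $\mathbb P(\|Zv\|\le t\sqrt n)\le(Ct)^n$ for unit $v$. Take nets of mesh $t/C$ and use the upper bound. The lower bound then fails with additional probability at most $e^{2Mn}(C/t)^{0.95n}(Ct)^n$. This is at most $e^{-n}$ for a small constant $t$.

For (3), apply Hanson–Wright with $x=C\ell$ and with $x=C(|S|+1)\ell$, using a net in the second case. If $x>n$, the second bound follows directly from $\Omega$. ∎

On $\Omega$, the $s$ nonzero eigenvalues of $A$ lie in $[c/n,C/n]$. Consequently $\|ZA\|\le C/\sqrt n$ and $\|ZA\|_F^2=\operatorname{tr}A\le Cs/n$.

**Lemma A.2.** *Let $Z,Z'\in\Omega$ have admissible solutions $\theta,\theta'$ at the same $\lambda$. Then*

$$\|\theta-\theta'\|\le Cn^{-1/2}\|Z-Z'\|_F\min(\|\theta\|,\|\theta'\|).$$

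*For fixed $S$, the maps $ZA$ and $H$ are respectively $C/n$-Lipschitz and $C/\sqrt n$-Lipschitz on $\Omega$, in Frobenius norm.*

*Proof.* Put $\Delta=\theta-\theta'\in U_{S\cup S'}$ and $G=Z-Z'$. Monotonicity of subgradients gives $\langle Z^\top Z\theta-Z'^\top Z'\theta',\Delta\rangle\le0$. Hence

$$\|Z\Delta\|^2\le\|Z\Delta\|\,\|G\theta'\|+\|G\Delta\|\,\|Z'\theta'\|.$$

The bounds in $\Omega$ give the claim with $\|\theta'\|$, and symmetry gives the minimum. The last statement follows from $A-A'=A(Z'^\top Z'-Z^\top Z)A'$. ∎

In particular, the admissible solution is unique on $\Omega$. Let $\mathcal E_\lambda\subset\Omega$ be the set where it exists. Splitting by support and signs partitions $\mathcal E_\lambda$ into finitely many semialgebraic pieces. On each piece, $\theta\in\theta(0)+U_S$ solves $P_SZ^\top Z\theta=\text{constant}$. This equation defines a smooth function near the piece, and all derivatives below refer to these functions.

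Define

$$\varphi=\frac\theta{\|\theta\|},\quad \varphi_0=\frac{\sigma e_0}{\|\theta\|},\quad u=Z\varphi=\frac r{\sqrt R},\quad \rho=\frac ER=\|\varphi-\varphi_0\|^2,$$

and put $\Phi=\varphi\varphi^\top$ and $\Phi_0=\varphi_0\varphi_0^\top$. Differentiation in a direction $U$ gives

$$d\varphi=\psi-(\varphi^\top\psi)\varphi,\qquad d\varphi_0=-(\varphi^\top\psi)\varphi_0,\qquad \psi=-A(U^\top u+Z^\top U\varphi). \tag{4}$$

Here $\|\psi\|\le C\|U\|_F/\sqrt n$. By Lemma A.2, $\varphi$ and $\varphi_0$ are $C/\sqrt n$-Lipschitz on all of $\mathcal E_\lambda$. The range of $\Phi-\Phi'$ lies in $\bar U_{S\cup S'}$, so $Z\Phi$ is $C$-Lipschitz there. The same holds for $Z\Phi_0$.

### A.2 A local exponential Stein inequality

Index the shocks by $i=(t,j)$, with $t\le n$. Write $Z=\sum_i\xi_iD_i$, where row $t'$ of $D_i$ is the transposed $j$th column of $\Psi_{t'-t}$, and $\Psi_h=0$ for $h<0$. By (A1), the linear map $\xi\mapsto Z$ has norm at most $C$, and $|\langle D_i,F\rangle|\le C\|F\|$.

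For an independent standard normal variable $g'$, let

$$\kappa_j(g)=\int_0^1\mathbb Ef_j'\big(ag+\sqrt{1-a^2}\,g'\big)\,da .$$

The Hermite expansion gives $g\kappa_j-\kappa_j'=f_j$. Also $0\le\kappa_j\le M$ and $|\kappa_j'|\le M$. The weights $\tau_i=\kappa_j(g_i)f_j'(g_i)$ are independent and lie in $[0,M^2]$. Integration by parts gives $\mathbb E\tau_i=1$.

For a matrix-valued function $F$ of $Z$, define

$$\mathcal D(F)=\langle Z,F\rangle-\sum_i\tau_i\langle D_i,dF[D_i]\rangle .$$

**Lemma A.3.** *Let $\mathcal E$ be a finite disjoint union of Borel sets, on each of which $F$ agrees with a smooth map. Suppose that $F$ is $b$-Lipschitz on $\mathcal E$, and that on $\mathcal E$,*

$$\|F\|\le b,\qquad\|dF\|\le b,\qquad\|F\|_F^2+\|dF\|_{\rm HS}^2\le v .$$

*Then $\mathbb P\{Z\in\mathcal E,\ |\mathcal D(F)|>C(v/b+bx)\}\le2e^{-x}$.*

*Proof.* Fix a finite set $I$ of indices and condition on all other shocks. Consider the vector field $\chi_i(g)=\kappa_j(g_i)\langle D_i,F\rangle$, $i\in I$, and its Jacobian $J_\chi$. On $\{Z\in\mathcal E\}$, the field is $Cb$-Lipschitz, $\|J_\chi\|\le Cb$, and $\|\chi\|^2+\|J_\chi\|_F^2\le Cv$. Moreover,

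$$\mathcal D_I:=\langle g,\chi\rangle-\operatorname{tr}J_\chi=\sum_{i\in I}\big(\xi_i\langle D_i,F\rangle-\tau_i\langle D_i,dF[D_i]\rangle\big).$$

For $a=\pm c/b$, the map $g\mapsto g-a\chi(g)$ is injective on this set. The logarithmic series gives

$$\det(I-aJ_\chi)\ge\exp(-a\operatorname{tr}J_\chi-a^2\|J_\chi\|_F^2).$$

Change variables on each piece. The images are disjoint, so their total Gaussian measure is at most one. Therefore

$$\mathbb E\big[1\{Z\in\mathcal E\}e^{a\mathcal D_I}\big]\le e^{Ca^2v}.$$

Let $I$ exhaust the indices, and apply Fatou's lemma and Markov's inequality. ∎

Put $T_\tau(Q)=\sum_i\tau_iD_iQD_i^\top$. It is positive semidefinite when $Q$ is, and its entries are at most $Ce^{-|t-t'|/C}\|Q\|_*$ in absolute value. Three kinds of derivative will occur. Their contributions to the sum in $\mathcal D(F)$ are

$$U\mapsto PUQ:\ \operatorname{tr}(PT_\tau(Q));\qquad U\mapsto PU^\top Q\ \text{ or }\ \langle Q,U\rangle P:\ O(\|P\|_F\|Q\|_F). \tag{5}$$

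To check these, write the sum as $\widetilde{\mathbb E}\langle\tilde Z,dF[\tilde Z]\rangle$, where $\tilde Z=\sum_i\sqrt{\tau_i}\,\tilde g_iD_i$ and the $\tilde g_i$ are fresh standard normals. Its rows satisfy $\|\widetilde{\mathbb E}\tilde z_t\tilde z_{t'}^\top\|\le Ce^{-|t-t'|/C}$, which gives both bounds. Each of the three maps has Hilbert–Schmidt norm $\|P\|_F\|Q\|_F$.

### A.3 Removing the non-Gaussian weights

Write $\Delta(Q)=T_\tau(Q)-T(Q)$. This vanishes for Gaussian shocks.

**Lemma A.4.** *With high probability, the following hold for all $|S|\le m$, all symmetric $Q$, all integers $k$ and all vectors $x,x'$.*

*(a) $\|\Delta(A)\|_F\le C\sqrt{s/n}$ and $|x^\top\Delta(A)x'|\le C\sqrt{s/n}\,\|x\|_\infty\|x'\|$.*

*(b) $|\operatorname{tr}(L_k\Delta(Q))|\le C\sqrt{n\ell}\,\|Q\|_*$.*

*(c) $|\operatorname{tr}(L_kH\Delta(Q))|\le C\sqrt{s\ell}\,\|Q\|_*$.*

*Proof.* We have $\Delta(Q)=\sum_{h,l\ge0}\Delta^{hl}$. The only nonzero entries of $\Delta^{hl}$ are in positions $(t+h,t+l)$, and they equal

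$$\zeta_t=\sum_j(\tau_{tj}-1)(\Psi_h^\top Q\Psi_l)_{jj}.$$

Terms with $\max(h,l)>n$ are exponentially small in $n$, so we may take $h,l\le n$ and $-n<t\le n$. Put $\omega=\|\Psi_h\|\|\Psi_l\|$. These factors have bounded sum over $h,l$, and $\sum_j|(\Psi_h^\top Q\Psi_l)_{jj}|\le\omega\|Q\|_*$.

Apply Hoeffding's inequality for each $j$ and each interval $I$. With high probability,

$$|\zeta_t|\le C\omega\|Q\|_*,\qquad\Big|\sum_{t\in I}\zeta_t\Big|\le C\omega\sqrt{n\ell}\,\|Q\|_*. \tag{6}$$

This proves (b).

For (a), let $w_j$ be the squared norm of column $j$ of $P_S\Psi_h/\|\Psi_h\|$. Then $0\le w_j\le1$ and $\sum_jw_j\le s$. For a unit vector $\alpha\in\mathbb R^{2n}$, the variables $a_j=\sum_t\alpha_t(\tau_{tj}-1)$ are independent and sub-Gaussian. Bernstein's inequality, a net for $\alpha$, and a union bound over $S$ and $h$ give $\sum_jw_ja_j^2\le Cn$ uniformly. For $Q=A$, Cauchy–Schwarz now yields

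$$\Big|\sum_t\alpha_t\zeta_t\Big|\le\|A\|\,\omega\sqrt{Cn}\sqrt s\le C\omega\sqrt{s/n}.$$

Thus $\|\zeta\|\le C\omega\sqrt{s/n}$, which proves (a).

For (c), fix $S\ne\emptyset$ and a diagonal $d_t=H_{t,t+k'}$, and put $\mu_t=\mathbb Ed_t$. We claim that, with high probability uniformly in $S$ and $k'$,

$$\|d-\mu\|_1\le C\sqrt{s\ell},\qquad\max_t|\mu_t|+\sum_t|\mu_{t+1}-\mu_t|\le Cs/n. \tag{7}$$

Given (7), part (c) follows from (6) and summation by parts, because $\operatorname{tr}(L_kH\Delta^{hl})$ pairs $\zeta$ with a segment of one diagonal of $H$.

To prove the first bound in (7), use Kirszbraun's theorem to extend $d$ from $\Omega$ to a $C/\sqrt n$-Lipschitz map $\bar d$ with coordinates in $[-1,1]$. On $\Omega$,

$$dH[U]=VUAZ^\top+ZAU^\top V.$$

The squared Hilbert–Schmidt norm of the derivative of $d$ is therefore at most $4\|ZA\|_F^2\le Cs/n$. As functions of $g$, the maps $d$ and $\bar d$ have the same derivatives almost everywhere on $\{Z\in\Omega\}$. Off this event, the corresponding squared norm for $\bar d$ is at most $C$.

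The Gaussian Poincaré inequality gives $\mathbb E\|\bar d-\mathbb E\bar d\|^2\le Cs/n$. Gaussian concentration then gives $\|\bar d-\mathbb E\bar d\|\le C\sqrt{s\ell/n}$, except with probability $e^{-Cs\ell}$. This permits the union bound. Since $\mathbb E\bar d-\mu$ is exponentially small, the first bound follows.

For the second bound, $H_{tt}\le C\|P_Sz_t\|^2/n$ on $\Omega$, and $\mathbb E\|P_Sz_t\|^2=s$. This controls $\max_t|\mu_t|$.

Let $H^+$ be the hat matrix for the rows $0,\dots,n$. On $\Omega$, the difference between $H$ and the corresponding block of $H^+$ is positive semidefinite, with trace $H^+_{00}\le C\|P_Sz_0\|^2/n$. The $\ell_1$ norm of each of its diagonals is at most this trace. The same comparison holds for the hat matrix of the rows $0,\dots,n-1$, whose expected diagonal is $(\mu_{t+1})$ by stationarity. The triangle inequality completes (7). ∎

### A.4 Three identities

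Put $W=I+T(A)$ and $K=T(\Phi)$. Both are symmetric Toeplitz matrices of bounded norm, and $K$ has unit diagonal.

**Lemma A.5.** *With high probability, for every admissible $\lambda$,*

$$u^\top WL_ku-\operatorname{tr}(L_kVK)=O(\ell\sqrt n),\qquad|k|\le q, \tag{8}$$

$$u^\top Wu-\operatorname{tr}(VK)-n\nu_n/R=O\big(\ell\sqrt{n\rho+s+1}\big), \tag{9}$$

$$\operatorname{tr}(B_hB_lVW)-\operatorname{tr}(B_hB_l)=O(\ell\sqrt s),\qquad0\le h,l\le q. \tag{10}$$

*Proof.* Unless stated otherwise, we apply Lemma A.3 on $\mathcal E_\lambda$ with $x=C\ell$ and take union bounds.

*Step 1: the residuals are delocalized.* Take $F=\iota_t\varphi^\top$, where $\iota_t$ is a coordinate vector of $\mathbb R^n$. Lemma A.3 applies with $b,v=C$. By (4) and (5), $\mathcal D(F)=(W_\tau u)_t+O(1)$, where $W_\tau=I+T_\tau(A)$. Hence $\|W_\tau u\|_\infty\le C\ell$.

The matrix $W_\tau$ is at least $I$, and its entries decay exponentially away from the diagonal. For $G=\operatorname{diag}(e^{-c|t-t_0|})$ with $c$ small, $\|GW_\tau G^{-1}-W_\tau\|\le1/2$. Therefore $|u_{t_0}|\le\|Gu\|\le2\|GW_\tau u\|\le C\ell$. Thus $\|u\|_\infty\le C\ell$.

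*Step 2: proof of (8).* For $F=BZ\Phi$ with $B=L_k$, equation (4) gives

$$dF[U]=BVU\Phi-Buu^\top UA-BZAU^\top u\varphi^\top-Bu\varphi^\top U^\top ZA-2(\varphi^\top\psi)F. \tag{11}$$

The first term has squared Hilbert–Schmidt norm $O(n)$, and the others have $O(s+1)$. Lemma A.3 applies with $b=C\sqrt n$ and $v=Cn$, so $\mathcal D(F)=O(\ell\sqrt n)$. By (5),

$$\mathcal D(F)=u^\top W_\tau Bu-\operatorname{tr}(BVT_\tau(\Phi))+O(\sqrt s+1).$$

By Lemma A.4 and Step 1, replacing $T_\tau$ by $T$ costs $O(\ell\sqrt n)$.

*Step 3: proof of (9).* Take $F=Z(\Phi-\Phi_0)$. Since $\|\Phi-\Phi_0\|_*\le2\sqrt\rho$, we have $\|F\|_F^2\le Cn\rho$. Its derivative is (11) with $B=I$ and with the first term replaced by $U(\Phi-\Phi_0)-HU\Phi$. Consequently,

$$\|F\|_F^2+\|dF\|_{\rm HS}^2\le C(n\rho+s+1).$$

Apply Lemma A.3 on each set $\mathcal E_\lambda\cap\{n\rho+s+1\le2^j\}$, with $v=C2^j$ and $b=C2^{j/2}$. There are $O(\log n)$ relevant values of $j$. This gives $\mathcal D(F)=O(\ell\sqrt{n\rho+s+1})$.

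With $u_0=Z\varphi_0$, the rules (5) give

$$\mathcal D(F)=u^\top W_\tau u-\|u_0\|^2-\operatorname{tr}T_\tau(\Phi-\Phi_0)+\operatorname{tr}(HT_\tau(\Phi))+O(\sqrt s+1).$$

Removing the weights costs $O(\ell\sqrt s+\sqrt{n\rho\ell})$. Now use $\operatorname{tr}T(\Phi-\Phi_0)=n\rho$, $\operatorname{tr}K=n$, and $n\nu_n/R=\|u_0\|^2-n(1-\rho)$.

*Step 4: proof of (10).* The case $s=0$ is exact. Fix a nonempty $S$, and take $F=BZA$ on $\Omega$, with $B=B_hB_l$. Then

$$dF[U]=BVUA-BZAU^\top ZA .$$

Lemma A.3 applies with $b=C/\sqrt n$ and $v=Cs/n$. Taking $x=Cs\ell$ permits a union bound over all $S$, and gives $\mathcal D(F)=O(s\ell/\sqrt n)$. By (5),

$$\mathcal D(F)=\operatorname{tr}(BH)-\operatorname{tr}(BVT_\tau(A))+O(s/n)=\operatorname{tr}B-\operatorname{tr}(BVW_\tau)+O(s/n).$$

Finally, $|\operatorname{tr}(BV\Delta(A))|\le C\sqrt s$ by Lemma A.4(a). ∎

### A.5 Model size and the estimated filter

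**Lemma A.6.** *Every admissible fit satisfies $s\le C(\ell n\rho+\ell^2)$.*

*Proof.* This is immediate if $\rho$ exceeds a small constant, so suppose that it does not. For unit $v$, inequality (3) and the arithmetic–geometric mean inequality give

$$\bar u^\top K_v\bar u\ge\operatorname{tr}(K_vK_{e_0})-C\sqrt{n\ell}\ge n/M^2-C\sqrt{n\ell}.$$

Since $\|u-\bar u\|\le C\sqrt{n\rho}$, it follows that $u^\top K_vu\ge cn$. Summing over the eigenvectors of $A$ gives $u^\top T(A)u\ge cs$.

Rearrange (9), and drop the nonnegative terms $\operatorname{tr}(HK)$ and $\|u-u_0\|^2$:

$$cs\le n\rho+2|u_0^\top(u-u_0)|+C\ell\sqrt{n\rho+s+1}.$$

By (3), the middle term is at most $C\sqrt{n\rho(s+1)\ell}$. Solving for $s$ proves the claim. ∎

**Lemma A.7.** *The filter is uniquely defined. It satisfies $\|\widehat W-W\|\le Cq\ell\sqrt s/n$, and $\widehat W=I+\sum_{h=0}^qw_hB_h$ with $\|w\|_1\le C\sqrt{s/n}$.*

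*Proof.* For $B=\sum_{h=0}^qb_hB_h$, we have $\|b\|_1^2\le(q+1)\|B\|_F^2/n$. By (10) and $q\ell=o(\sqrt n)$,

$$\tfrac12\|B\|_F^2\le\operatorname{tr}(B^2VW)\le C\|VB\|_F\|B\|_F .$$

Thus $\operatorname{tr}(BVB)\ge c\|B\|_F^2$, which gives existence and uniqueness.

Let $W_q$ retain the diagonals of $W$ up to lag $q$. Exponential decay gives $\|W-W_q\|\le s/n^2$. Write $G=\widehat W-W_q=\sum_hb_hB_h$. Equations (1) and (10) imply

$$\begin{aligned}c\|G\|_F^2\le\operatorname{tr}(GVG)&=\operatorname{tr}G-\operatorname{tr}(GVW)+\operatorname{tr}(GV(W-W_q))\\&\le C\ell\sqrt s\,\|b\|_1+sn^{-3/2}\|G\|_F .\end{aligned}$$

Hence $\|b\|_1\le Cq\ell\sqrt s/n$. The coefficients of $W_q-I$ have $\ell_1$ norm $O(s/n)$, and both remaining claims follow. ∎

### A.6 Completing the proof

Combine (9) with the identities (8), weighted by the coefficients $w_h$. By Lemma A.7,

$$u^\top W\widehat Wu=\operatorname{tr}(\widehat WVK)+n\nu_n/R+O\big(\ell\sqrt{n\rho+s+1}\big).$$

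The left side equals $\|\widehat Wu\|^2+O(q\ell\sqrt s)$.

The truncation $K_q$ of $K$ at lag $q$ lies in the span of $B_0,\dots,B_q$ and has trace $n$. Also $\|K-K_q\|\le1/n$. Equation (1) therefore gives $\operatorname{tr}(\widehat WVK)=n+O(1)$. Multiplying by $R/n$, we obtain

$$|\mathrm{FGCV}-R-\nu_n|\le\frac{CRq\ell}n\sqrt{n\rho+s+1}.$$

Lemma A.6 and $q\le2\ell^2$ prove part (a).

By Young's inequality, this error is at most $\eta E/8+CR\ell^7/(\eta n)$. Since $R=\sigma^2+E$, the lower bound on $\eta$ makes it at most $\eta E/4+C\sigma^2\ell^7/(\eta n)$. Comparing $\widehat\lambda$ with any admissible $\lambda$ gives

$$(1-\eta/4)E(\widehat\lambda)\le(1+\eta/4)E(\lambda)+\frac{C\sigma^2\ell^7}{\eta n},$$

which proves part (b). ∎

## Appendix B. Deferred proofs for Section 4

**Proof of Corollary 4.2.** The spectral bounds place the variance of any finite sum $\sum_la_l^\top Y_{t-l}$ between $\sum_la_l^\top\Sigma_0a_l$ and $\gamma$ times this quantity. In particular, $(y_t,x_t)$ has nonsingular covariance.

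Let $\mathcal H_t$ be the linear span of $Y_t,\dots,Y_{t-d+1}$. By these bounds, projecting an element of $\mathcal H_{t+d}$ onto the linear past up to time $t$ multiplies its norm by at most $\varrho=\sqrt{1-1/\gamma}$. By the VAR recursion, the projection lies in $\mathcal H_t$.

Project $v^\top z_t$ onto the past up to time $t-k$, which gives an element of $\mathcal H_{t-k}$, and iterate. Since $\xi_{t-h}$ belongs to the past up to time $t-h$,

$$\|\Psi_h\|=\|\mathbb Ez_t\xi_{t-h}^\top\|\le\varrho^{\lfloor(h-k)/d\rfloor}\qquad(h\ge k).$$

Also $\|\Psi_h\|\le1$ for every $h$. This proves (A1).

For unit $v$, write $v^\top z_t=\sum_{l=0}^Da_l^\top Y_{t-l}$ with $D=k+d-1$. Its spectral density is at least $\|\Sigma_0^{1/2}\sum_la_le^{il\omega}\|^2$. By the Fejér–Riesz theorem, this equals $|P(e^{i\omega})|^2$ for a polynomial $P$ of degree at most $D$, whose squared coefficients sum to at least $1/\gamma$.

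The $j$th coefficient of $P$ is at most $\binom Dj$ times its Mahler measure in absolute value. The Kolmogorov–Szegő formula therefore bounds the prediction error below by $4^{-D}/\gamma$. This proves (A3). ∎

**Proof of Proposition 4.3.** Use primes for the fit at $\lambda'$, and put $\Delta=\theta-\theta'$. Monotonicity of subgradients gives $\langle r/\lambda-r'/\lambda',Z\Delta\rangle\le0$. Hence

$$\|Z\Delta\|^2\le(c\eta/\ell)\,|\langle r',Z\Delta\rangle|.$$

Write $r'=\sigma\bar u+Z(\theta'-\sigma e_0)$. By $\Omega$, (3) and Lemma A.6,

$$\|\Delta\|\le\frac{Cc\eta}\ell\Big(\sigma\sqrt{(s+s'+1)\ell/n}+\sqrt{E'}\Big)\le Cc\eta\Big(\sqrt E+\sqrt{E'}+\sigma\sqrt{\ell/n}\Big).$$

Insert this in $\sqrt{E'}\le\sqrt E+\|\Delta\|$, take $c$ small, and square. ∎

**Proof of Proposition 4.4.** (a) With uncorrelated errors, $\|K-I\|\le C\sqrt\rho$. By (3),

$$u^\top L_hu=n1\{h=0\}+O(\sqrt{n\ell}+n\sqrt\rho).$$

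It follows that $\operatorname{tr}(VK)=n-s+O(s\sqrt\rho)$ and

$$u^\top T(A)u=n\operatorname{tr}A+O(\sqrt{s\ell}+s\sqrt\rho).$$

Taking $h=l=0$ in (10) gives $n\operatorname{tr}A=s+O(s^2/n+\ell\sqrt s)$. Substitute these estimates in (9), and expand $(1-s/n)^{-2}$:

$$\frac{\|u\|^2}{(1-s/n)^2}-n-\frac{n\nu_n}R=O\big(\ell\sqrt{n\rho+s+1}+s\sqrt\rho+s^2/n\big).$$

Lemma A.6 and $s\le m\le c\eta^2n/\ell$ give $s^2/n\le Cc\eta^2(n\rho+\ell)$. For small $c$, the last two error terms therefore sum to at most $\eta(n\rho+\ell)/16$. The argument of Section A.6 now gives (2).

(b) Here $\beta^*=0$ and $\Sigma=I$, so the null fit has zero excess risk. Since $p=o(n)$, Hanson–Wright and a net give $\|X^\top X/n-I\|\to0$ in probability.

Given $y$, the coordinates of $X^\top y$ are independent centered Gaussians. Their common variance is $(v+o_P(1))n$, where $v=(1+a^2)/(1-a^2)>2$. If $P$ projects onto the columns of $X$, then $\|Py\|^2=(v+o_P(1))p$. Thus

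$$n\,\mathrm{GCV}(0)=\|y\|^2-(v-2+o_P(1))p .$$

The fit $\widehat\beta$ selected by GCV has residual sum of squares no larger than this. Therefore

$$2\|Py\|\,\|X\widehat\beta\|\ge(v-2+o_P(1))p .$$

Its excess risk is consequently at least $\{(v-2)^2/(4v)+o_P(1)\}\,p/n$. ∎
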